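\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newcommand{\dg}{^{\circ}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\bx}{box}

\title{The Exact Degree-4 Spanning Tree Ratio in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Abstract}

We prove that every finite set of points in the plane has a spanning tree of maximum degree at most 4 whose weight is at most $(4+2\sin 36\dg)/5\approx 1.0351$ times that of a minimum spanning tree. A regular pentagon with its center shows that this constant is best possible. This settles the degree-4 case of a 1997 conjecture of Fekete, Khuller, Klemmstein, Raghavachari, and Young. The best previous upper bound was 1.1381. The proof rests on the following fact:

Draw parallel coordinate axes through all vertices of a minimum spanning tree. Whenever two edges at a vertex share a quadrant, the longer one can be cheaply reattached at a vertex with an empty quadrant, and no empty quadrant is needed twice.

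Given the minimum spanning tree, a randomized algorithm meets the bound in expectation in linear time, and a deterministic one meets it in quadratic time.

\section{Introduction}

A minimum spanning tree (MST) is the lightest tree connecting a set of points. The bounded degree MST problem asks for the lightest such tree with all degrees at most $k$. For points in the plane, this is NP-hard when $k=3$ \cite{PV} and when $k=4$ \cite{FH}.

The basic extremal question is how much a degree bound can cost. As in \cite{Chan,Zbarsky}, let $\tau_k^d$ be the least number such that every finite set in $\mathbb R^d$ has a spanning tree of maximum degree at most $k$ and weight at most $\tau_k^d$ times that of its MST. In the plane, $\tau_2^2=2$ \cite{FKKRY} and $\tau_5^2=1$ \cite{MS}, which leaves $k=3$ and $k=4$.

Khuller, Raghavachari, and Young \cite{KRY} proved that
\[
1.1036\approx\frac{3+\sqrt2}{4}\le\tau_3^2\le 1.5,
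\qquad
1.0351\approx\frac{4+2\sin 36\dg}{5}\le\tau_4^2\le 1.25 .
\]
Fekete, Khuller, Klemmstein, Raghavachari, and Young \cite{FKKRY} conjectured that both lower bounds are exact.\footnote{The arXiv version of \cite{FKKRY} prints $\sin(\pi/10)$ in the second constant. The value 1.035 given beside it corresponds to $\sin(\pi/5)$.} Chan \cite{Chan} lowered the upper bounds to 1.402 and 1.143, and Jothi and Raghavachari \cite{JR} lowered the second to 1.1381.

In unrestricted dimension, the upper bound for degree 3 has fallen from $5/3$ \cite{KRY} to 1.633 \cite{Chan}, 1.559 \cite{Zbarsky}, and 1.514 \cite{HIK}, and Zbarsky \cite{Zbarsky} proved a lower bound of 1.447. To our knowledge, neither $\tau_3^d$ nor $\tau_4^d$ has been determined for any $d\ge2$.

We prove the degree-4 conjecture. We do not settle the degree-3 conjecture.

\begin{theorem}
$\displaystyle \tau_4^2=\frac{4+2\sin 36\dg}{5}$.
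\end{theorem}

The upper bounds above come from rooting the MST and repairing it recursively. Our construction has three steps instead:
\begin{enumerate}
\item Choose a random pair of perpendicular axes. A vertex with at most one edge in each quadrant has degree at most 4.
\item Wherever two edges share a quadrant, walk along the tree to the first empty quadrant and reattach one edge there.
\item Change the axes across some edges of the tree, so that no edge is reattached at both ends.
\end{enumerate}
Two edges at angle $72\dg$ share a quadrant with probability $1/5$, and for unit edges the repair costs $2\sin36\dg-1$. This is the source of the constant.

Reattaching an edge is the adoption operation of \cite{FKKRY}, and our estimate \eqref{eq:chan} of its cost is Chan's \cite{Chan}. The use of quadrants is related to the fact that the $L_1$ and $L_\infty$ planes always admit an MST of degree at most 4 \cite{RS}.

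Section \ref{sec:prelim} collects notation and known facts. Section \ref{sec:main} constructs the reattachments and bounds their expected cost, and Section \ref{sec:choose} turns them into a tree. Section \ref{sec:alg} gives the running times, and Section \ref{sec:lower} recalls the matching example. The numerical estimates are in the appendices.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be a set of $n\ge2$ points in the plane, and let $T$ be an MST of $P$, drawn with straight edges. We write $|pq|$ for distance and $|T|$ for weight. Fix an order of the edges of $T$ by nondecreasing length. Put
\[
\eps=\frac{2\sin36\dg-1}{5}=0.035114\ldots,
\]
so that our goal is a tree of weight at most $(1+\eps)|T|$.

Each edge has two \emph{sides}. A \emph{corner} $(a,v,b)$ is the angular region at $v$ between two cyclically consecutive edges $va$ and $vb$. A leaf has one corner, of angle $360\dg$. Each corner is bounded by two sides, and each side has a corner at either end. Walking around $T$, we meet sides and corners alternately.

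We use four facts about $T$.
\begin{itemize}
\item[(M1)] For $p,q\in P$, no edge on the tree path from $p$ to $q$ is longer than $|pq|$.
\item[(M2)] Edges meet only at common endpoints, and there at angles of at least $60\dg$. The closed disc with an edge as diameter contains no other point of $P$.
\item[(M3)] If a corner $(a,v,b)$ has angle less than $180\dg$, then $T$ meets neither the interior of the triangle $avb$ nor the open segment $ab$.
\item[(M4)] If the corners at the two ends of a side are both acute, their angles add up to at least $150\dg$.
\end{itemize}
The first two are standard. For (M3), the discs with diameters $va$ and $vb$ cover the triangle, so it contains no other point of $P$. An edge violating (M3) would then have to equal $ab$, to cross $va$ or $vb$, or to leave $v$ inside the corner, and all of these are impossible. Fact (M4) follows from work of Angelini et al.\ \cite{ABCFKS}; see \cite[Corollary 1]{Biniaz}.

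A \emph{frame} is a pair of perpendicular axis directions, given by an angle $\omega$ modulo $90\dg$. We disregard the finitely many frames in which a line through two points of $P$ meets an axis at a multiple of $0.5\dg$. For a given frame, $\bx(p,q)$ is the open axis-parallel rectangle with diagonal $pq$. By (M2), the box of an edge contains no point of $P$.

A frame gives each vertex four open quadrants, each containing at most two of its edges. A corner is \emph{crowded} if it lies within one quadrant. A \emph{slot} at $v$ is a quadrant of $v$ containing no edge at $v$. Thus
\begin{equation}\label{eq:degree}
\deg v=4+\#\{\text{crowded corners at }v\}-\#\{\text{slots at }v\}.
\end{equation}
Only acute corners can be crowded. In a uniformly random frame, an acute corner of angle $\theta$ is crowded with probability $1-\theta/90\dg$.

\section{Main proof of the upper bound on $\tau_4^2$}\label{sec:main}

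A \emph{move} replaces an edge $pv$ of $T$ by $pz$. We say that it moves the end $v$ of the edge to $z$. Its \emph{source} is $v$, its \emph{target} is $z$, its \emph{route} is the path in $T$ from $v$ to $z$, and its \emph{cost} is $|pz|-|pv|$. We allow $z=v$. This section proves the following claim.

\begin{claim}\label{cl:plan}
For each frame $\omega$ there is a set of moves $\Pi(\omega)$, moving each end of each edge at most once, with these properties.
\begin{itemize}
\item[(a)] Each vertex is the source of exactly as many moves as it has crowded corners, and the target of at most as many moves as it has slots.
\item[(b)] The edges on the route of a move precede the moved edge in our order.
\item[(c)] An edge that is moved or lies on a route makes an angle of less than $30\dg$ with one of the axes.
\item[(d)] An edge with both ends moved lies on no route.
\item[(e)] For uniformly random $\omega$, the expected sum of the costs is at most $\eps|T|$.
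\end{itemize}
\end{claim}

\subsection{Spirals}

Fix a frame and a crowded corner $(a,v,b)$, now regarded as an \emph{ordered} triple. Take coordinates along the axes, with $v$ as origin. Rotate and reflect them so that $a$ and $b$ lie in the first quadrant and the direction $\gamma$ of $b$ is smaller than the direction $\alpha$ of $a$. Directions are measured counterclockwise from the positive $x$-axis, which points east. By (M2),
\[
0<\gamma<30\dg,\qquad 60\dg<\alpha<90\dg,
\]
and $a$ lies northwest of $b$, since neither point is in the box of the other's edge.

Let $M=\max(|va|,|vb|)$. Call $(a,v,b)$ \emph{steep} if
\begin{equation}\label{eq:steep}
|ab|^2<2M(a_y-b_y).
\end{equation}
This holds whenever $|va|\ge|vb|$, because $M\ge a_y$ and
\[
2a_y(a_y-b_y)-|ab|^2=|va|^2-|vb|^2+2a_x(b_x-a_x)>0 .
\]
Since $|ab|\ge M$, a steep corner has $a_y-b_y>|ab|/2$. So the direction from $b$ to $a$ lies between $90\dg$ and $150\dg$.

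Given a steep corner, walk around $T$ through it, visiting $p_0=a$, $p_1=v$, $p_2=b$, $p_3,\ldots$. In our coordinates the corners passed are on the left. Stop at the first $p_k$ where the corner contains a slot, so $k\ge2$. A corner without a slot has angle less than $180\dg$. Hence $p_0,\ldots,p_k$ is a path in $T$ that turns left at each inner vertex. We call it the \emph{spiral} of $(a,v,b)$.

For $1\le i\le k$, let $Q_i$ be the quadrant of $p_i$ with directions between $(i-1)90\dg$ and $i\cdot90\dg$. Let $C_i\subset Q_i$ be the open cone formed by the first $30\dg$ of these directions. For $i\ge2$, let $B_i=\bx(p_{i-2},p_i)$. A point of $P$ is \emph{beyond} $p_i$ if its tree path to $a$ passes through $p_i$.

\begin{claim}\label{cl:spiral}
The following hold for $2\le i\le k$.
\begin{itemize}
\item[(i)] We have $p_{i-2}\in Q_i$, and $p_j\in B_i\subset Q_i$ for $i<j\le k$. The corner passed at $p_i$ is not crowded, and $Q_k$ is a slot in the last corner.
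\item[(ii)] Every point of $P\cap B_i$ beyond $p_i$ lies in $C_i$.
\item[(iii)] Every edge of the spiral makes an angle of less than $30\dg$ with an axis. The edges after $b$ are shorter than $vb$, and $|ap_k|\le|ab|$.
\end{itemize}
\end{claim}

\begin{proof}
(i) We start with an observation. Suppose that $p_i\in Q_{i-1}$ and $p_{i-2}\in Q_i$. The corner at $p_i$ sweeps clockwise from the edge $p_ip_{i-1}$, and $Q_i$ is the next quadrant in that direction. By (M3), it meets no edge until it has passed the direction of $p_{i-2}$. So it is not crowded. Either $Q_i$ is a slot and $i=k$, or else $i<k$ and $p_{i+1}$ lies in $Q_i$, strictly clockwise from $p_{i-2}$.

We now use induction on $i$, and first show that $p_{i+1}\in B_i$ when $i<k$.

For $i=2$ the observation applies, so the ray from $b$ through $p_3$ lies between north and the direction of $a$. Let $z_\lambda$ be the point at distance $\lambda$ along this ray. By \eqref{eq:steep},
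\[
|az_\lambda|^2\le|ab|^2+\lambda^2-2\lambda(a_y-b_y)<\lambda^2\qquad\text{for }\lambda\ge M .
\]
As $|ap_3|\ge|bp_3|$ by (M1), we get $|bp_3|<M$. Both $z_M$ and the point of the ray at height $a_y$ are at distance less than $M$ from $a$. If $p_3$ were higher than $a$, it would lie between these two points, giving $|ap_3|<M$, contrary to (M1). So $p_3\in B_2$.

For $i\ge3$, the induction hypothesis and the inclusion $B_2\subset Q_1$ put every $p_j$ with $j\ge i$ in $Q_{i-1}\cap Q_{i-2}$. In particular $p_{i-2}\in Q_i$. The observation applies and gives $p_{i+1}\in Q_{i-2}\cap Q_i=B_i$.

Now let $i\ge2$ and $i+2\le k$. The observation also applies at $p_{i+1}$, so $p_{i+2}\in Q_{i+1}$. The angle of the triangle $p_{i-2}p_ip_{i+1}$ at $p_{i+1}$ contains $Q_{i+1}$. Therefore the ray from $p_{i+1}$ through $p_{i+2}$ meets the open segment $p_{i-2}p_i$ in a point $q$.

The rest of the spiral stays in the triangle $p_ip_{i+1}q$. To see this, suppose that $p_{j-1}p_j$ is a proper initial part of a boundary segment of a convex polygon lying on its left, and that no later edge of the spiral can meet the other boundary segments. By (M2) and (M3), this holds for $j=i+2$ and the triangle. The next edge turns left, so it enters the interior of the polygon and ends there. Cutting the polygon along the line of that edge and keeping the left part restores the hypothesis. Since the triangle lies in $B_i\cup\{p_i\}$, (i) follows.

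(ii) First let $i=2$, and let $z\in P\cap B_2$ be beyond $b$. By (M1), $|vz|\ge|vb|$ and $|az|\ge M$. By (M3), $z$ is above the diagonal $ab$, so its direction $\delta$ from $b$ is less than that of $a$, which is less than $150\dg$.

Suppose $\delta\ge120\dg$. The ray from $b$ through $z$ enters the disc of radius $|vb|$ about $v$ and leaves it at a point $z'$. The direction of $z'$ from $v$ is $2\delta-180\dg-\gamma$, which lies between $30\dg$ and $120\dg$. So $\angle avz'<60\dg$ and $|az'|<M$. The point $z''$ at distance $|ab|$ along the ray has
\[
|az''|\le 2\sin15\dg\,|ab|<2\sqrt2\sin15\dg\,M<M .
\]
But $z$ lies between $z'$ and $z''$, so $|az|<M$, a contradiction.

For the step from $i$ to $i+1$, rotate the picture so that $Q_i$ points northwest. Let $z\in P\cap B_{i+1}$ be beyond $p_{i+1}$. If $z$ were lower than $p_i$, it would lie in $\bx(p_{i-1},p_i)$. If it were to the left of $p_{i-2}$, it would lie in $\bx(p_{i-1},p_{i-2})$. Both boxes are empty, so $z\in B_i$.

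By induction, $p_{i+1}$ and $z$ lie in $C_i$. Write their directions from $p_i$ as $90\dg+\eta$ and $90\dg+\eta'$. As $z\in Q_{i+1}$, we have $0<\eta<\eta'<30\dg$. By (M1), $|p_iz|\ge|p_ip_{i+1}|$, so $\angle p_ip_{i+1}z\ge90\dg-(\eta'-\eta)/2$. The direction from $p_{i+1}$ to $z$ is therefore at most $180\dg+(\eta+\eta')/2<210\dg$, and $z\in C_{i+1}$.

(iii) The first statement follows from the bounds on $\alpha$ and $\gamma$ and from $p_{i+1}\in C_i$. The others are trivial if $k=2$. If $k>2$, then $p_k\in B_2$, so $|ap_k|<|ab|$ and
\[
|bp_k|^2<|ab|^2-|ap_k|^2\le|ab|^2-|va|^2<|vb|^2 .
\]
By (M1), no edge between $b$ and $p_k$ is longer than $|bp_k|$.
\end{proof}

\subsection{Different spirals have different slots}

Call $Q_k$ the slot of the spiral.

\begin{claim}\label{cl:slots}
In a given frame, the spirals of two different steep ordered corners have different slots.
\end{claim}

\begin{proof}
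Suppose two spirals have the same slot, at a vertex $o$. If they go around $T$ in the same direction, then both start at the last crowded corner before this slot, by Claim \ref{cl:spiral}(i), and so they coincide. Assume that they go in opposite directions.

Use the coordinates of the first spiral, rotated so that the slot points northwest. Let its last three vertices be $z,w,o$. Then $w$ is southwest of $o$ and $z$ is northwest of $o$. Write $\delta(p)$ for the direction from $o$ to $p$. We first check that
\begin{equation}\label{eq:end}
\delta(z)<150\dg,\qquad \angle zwo<120\dg .
\end{equation}
For $k=2$ this holds because the corner is steep and acute. For $k\ge3$, the last two edges lie in $C_{k-2}$ and $C_{k-1}$, which gives the second inequality. For $k\ge4$ we have $o\in C_{k-2}$, so $\delta(z)<120\dg$. For $k=3$, return to the unrotated coordinates, where $z=v$ is the origin and $o\in\bx(a,b)$. If $o_y\ge o_x$, then $|ao|\le(o_x-a_x)+(a_y-o_y)<a_y$, contrary to (M1). So $o_y<o_x$, which means that $\delta(z)<135\dg$. This proves \eqref{eq:end}.

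Let the second spiral end with $z',w',o$. It satisfies the same statements with each direction $\delta$ replaced by $270\dg-\delta$. So $w'$ is northeast of $o$, $z'$ is northwest of $o$, and
\[
\delta(z')>120\dg,\qquad \angle z'w'o<120\dg .
\]
Since $w\ne w'$, the two spirals together form a path in $T$. There are four possible positions of $z'$ relative to $z$.

\emph{Southeast.} Then $z'\in\bx(z,o)$, and Claim \ref{cl:spiral}(ii) gives $\delta(z')<120\dg$, a contradiction.

\emph{Northwest.} Then $z\in\bx(z',o)$, and Claim \ref{cl:spiral}(ii) for the second spiral gives $\delta(z)>150\dg$, a contradiction.

\emph{Southwest.} Then $\delta(z)<\delta(z')$. A ray from $o$ with direction strictly between these meets both of the disjoint edges $zw$ and $z'w'$. The nearer intersection is interior to one of the triangles $zwo$ and $z'w'o$, contrary to (M3).

\emph{Northeast.} Then $120\dg<\delta(z')<\delta(z)<150\dg$. The triangle $ozz'$ has an angle $\phi<30\dg$ at $o$. Its other two angles exceed $30\dg$, because the line $zz'$ has positive slope. The larger of them, $\psi$, thus lies between $75\dg$ and $150\dg-\phi$, and
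\[
\frac{|zz'|}{\max(|oz|,|oz'|)}=\frac{\sin\phi}{\sin\psi}\le\frac{\sin\phi}{\sin(30\dg+\phi)}<\frac1{\sqrt3}.
\]
The angles at $w$ and $w'$ are less than $120\dg$, so $|oz|$ and $|oz'|$ are at most $\sqrt3$ times the longest edge of the path $z,w,o,w',z'$. That edge is therefore longer than $|zz'|$, contrary to (M1).
\end{proof}

\subsection{The cost of a corner}

Consider an acute corner $(a,v,b)$ with angle $\theta$ and edge lengths $L\ge\ell$. Define
\[
t=|ab|-L,\qquad h=\Bigl(1-\frac{\theta}{90\dg}\Bigr)t,\qquad
g(\theta)=\Bigl(1-\frac{\theta}{90\dg}\Bigr)\Bigl(2\sin\frac\theta2-1\Bigr).
\]
Here $t\ge0$ is the cost of replacing the longer edge by $ab$, and $h$ is the expected cost of doing so whenever the corner is crowded. The triangle inequality gives $|ab|\le(L-\ell)+2\ell\sin(\theta/2)$, so
\begin{equation}\label{eq:chan}
t\le\ell\Bigl(2\sin\frac\theta2-1\Bigr),\qquad h\le\ell\,g(\theta).
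\end{equation}
Let $s=0.00252$. By Appendix \ref{app:g}, $g$ is concave on $[60\dg,90\dg]$, and
\begin{equation}\label{eq:g}
g(72\dg)=\eps,\qquad g(\theta)\le\eps+\frac s2,\qquad 0.015+s<\frac\eps2 .
\end{equation}

The maximum of $g$ is slightly larger than $\eps$, so the most expensive corners need extra care. Call an acute corner \emph{tight} if $h>0.015(L+\ell)$. This does not depend on the frame. The following estimates are proved in Appendix \ref{app:est}.

\begin{claim}\label{cl:est}\leavevmode
\begin{itemize}
\item[(i)] A tight corner has $68\dg<\theta<81\dg$, $\ell>7L/8$, and $t>0.115L$.
\item[(ii)] Let $(a,v,u)$ and $(v,u,c)$ be acute corners at the two ends of one side of $uv$, with $|uc|\le|va|$. Then $|uc|<|uv|$, and the corner at $u$ has $h\le0.015|uc|$.
\item[(iii)] Let the ordered corner $(a,v,b)$ be tight and crowded, with $\gamma<4.5\dg$. Then it is steep, and the end $p_k$ of its spiral satisfies $|vp_k|-|vb|\le t-0.056|vb|$.
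\end{itemize}
\end{claim}

\subsection{The moves}

Call an edge a \emph{link} if it bounds a tight corner at each of its ends. By Claim \ref{cl:est}(ii), no side has two tight corners. So a link $vb$ bounds exactly two tight corners, $(a,v,b)$ and $(c,b,v)$, and they are on opposite sides of it. Equivalently, both open counterclockwise from the link, or both open clockwise.

Measure the angle from an axis to the link in this same sense, modulo $90\dg$. The link is \emph{active} if this angle is less than $4.5\dg$, which has probability $1/20$. In that case both tight corners are crowded, as their angles are below $81\dg$, and Claim \ref{cl:est}(iii) applies to both $(a,v,b)$ and $(c,b,v)$. No corner is a tight corner of two active links, since its angle would then exceed $81\dg$.

The set $\Pi(\omega)$ consists of the following moves.
\begin{enumerate}
\item For each active link $vb$ as above, move its end $b$ to the end of the spiral of $(a,v,b)$, and move its end $v$ to the end of the spiral of $(c,b,v)$.
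\item Order every other crowded corner as $(a,v,b)$ with $vb$ preceding $va$, so that it is steep. Move the end $v$ of $va$ to the end of its spiral.
\end{enumerate}

In each crowded corner exactly one of the two edge ends is moved, and no other ends are moved. An edge end lies in at most one crowded corner. Different moves use the spirals of different ordered corners, so Claim \ref{cl:slots} gives (a). Claim \ref{cl:spiral}(iii) gives (b) and (c).

For (d), let both ends of an edge $f$ be moved, so that $f$ bounds a crowded corner at each end. Let $\eta\in(0,90\dg)$ be the counterclockwise angle from an axis to $f$. A crowded corner can open counterclockwise from $f$ only if $\eta<30\dg$, and clockwise only if $\eta>60\dg$. So the two corners open in the same sense, and each side of $f$ has a crowded corner.

Suppose $f$ lies on a route. Then $f=p_ip_{i+1}$ in the corresponding spiral, with $i\ge1$. By Claim \ref{cl:spiral}(i) we must have $i=1$. Routes in rule 1 start at $p_2$, so the move comes from rule 2. But then the edge moved in the crowded corner at $p_1$ is $p_0p_1$ and not $f$, a contradiction.

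\subsection{The expected cost}

A move from rule 2 costs at most the value $t$ of its corner, by Claim \ref{cl:spiral}(iii). The two moves of an active link $f$ cost at most the sum of the two values of $t$, minus $0.112|f|$. So the expected sum of the costs is at most
\begin{equation}\label{eq:total}
\sum_{\text{acute corners}}h\;-\;0.0056\sum_{\text{links }f}|f| .
\end{equation}
Give each side of each edge $f$ a budget of $\eps|f|/2$. The budgets add up to $\eps|T|$, and we show that they cover \eqref{eq:total}.

A side with one acute corner is \emph{owned} by that corner. A side with two acute corners is owned by the one whose other edge comes later in our order. By Claim \ref{cl:est}(ii), a corner that loses a side in this way loses its strictly longer side, and has $h\le0.015\ell$. In particular it owns its shorter side.

It follows that a tight corner owns both of its sides, and that every other acute corner has $h$ at most $0.015$ times the total length of the sides it owns. Pay for these other corners from their sides. By \eqref{eq:g}, each side of an edge $f$ that is not owned by a tight corner still has at least $s|f|$ left.

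Group the tight corners into \emph{runs}, meaning maximal sequences of consecutive tight corners around a vertex. For a run, let $V=\sum(L-\ell)$, summed over its corners. By \eqref{eq:chan}, the run exceeds the budget of its own sides by
\[
E=\sum\Bigl(h-\frac\eps2(L+\ell)\Bigr)\le\sum\ell\,\bigl(g(\theta)-\eps\bigr)-\frac{\eps V}2 .
\]

Suppose the run goes all the way around its vertex. By Claim \ref{cl:est}(i) it has five corners, so concavity gives $\sum(g(\theta)-\eps)\le0$. If $\ell_0$ is the length of its shortest edge, then $0\le\ell-\ell_0\le V/2$ for every corner. Hence
\[
E\le\sum(\ell-\ell_0)\bigl(g(\theta)-\eps\bigr)-\frac{\eps V}2\le\frac{5sV}4-\frac{\eps V}2\le0 .
\]

Any other run has at most four corners, because $5\cdot68\dg+60\dg>360\dg$. Let $f$ and $f'$ be its first and last edges. Each of its edges has length at most $(|f|+|f'|+V)/2$, so
\[
E\le s\bigl(|f|+|f'|+V\bigr)-\frac{\eps V}2\le s|f|+s|f'| .
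\]
Charge $s|f|$ to the side of $f$ facing away from the run, and likewise for $f'$. Each side is charged at most once. If a charged side of $f$ is not owned by a tight corner, its remaining budget pays the charge. If it is, then by maximality of the run that corner is at the other end of $f$, so $f$ is a link. The charges to a link total at most $2s|f|<0.0056|f|$, and the second sum in \eqref{eq:total} covers them.

This proves (e) and completes the proof of Claim \ref{cl:plan}.

\section{Choosing the frames}\label{sec:choose}

We cannot simply carry out all moves of one set $\Pi(\omega)$. When both ends of an edge are moved, its length may grow by more than the sum of the two costs. We avoid this by giving each vertex its own frame.

Fix an edge $f=uv$, and describe a frame by the counterclockwise angle $\eta\in(0,90\dg)$ from an axis to $f$. Call a frame \emph{idle} for $f$ if $30\dg<\eta<60\dg$. By (c), in an idle frame $f$ is not moved and lies on no route.

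Let $D_f$ be the set of frames in which both ends of $f$ are moved. The two corners opening counterclockwise from $f$ are both crowded exactly when $\eta<\delta$, and the two opening clockwise exactly when $\eta>90\dg-\delta'$, for some $\delta,\delta'\in[0,30\dg]$. Hence
\[
D_f\subset(0,\delta)\cup(90\dg-\delta',90\dg).
\]
Moreover $\delta+\delta'\le30\dg$. This is clear if either number is zero. Otherwise it follows from (M4), applied to the counterclockwise corner at $u$ and the clockwise corner at $v$, which share a side.

Let $\pi_f$ exchange each $\eta\in D_f\cap(0,\delta)$ with $\eta+30\dg$, exchange each other $\eta\in D_f$ with $\eta-30\dg$, and fix all remaining frames. The two sets of partners are disjoint and idle. So $\pi_f$ is a well-defined involution that preserves the uniform distribution.

Root $T$ anywhere and give the root a uniformly random frame. If $v$ is a child of $u$, let $\omega_v=\pi_{uv}(\omega_u)$. Every $\omega_v$ is then uniformly distributed. For each vertex $v$, carry out the moves of $\Pi(\omega_v)$ whose source is $v$. Call the result $T'$.

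For each edge $f=uv$, one of two things happens:
\begin{itemize}
\item $\omega_u=\omega_v\notin D_f$, or
\item one of $\omega_u,\omega_v$ is in $D_f$ and the other is idle for $f$.
\end{itemize}
In both cases at most one end of $f$ is actually moved. In the second case $f$ lies on no route of $\Pi(\omega_u)$ or of $\Pi(\omega_v)$, by (c) and (d).

\emph{Degrees.} Follow the route of a move that is carried out, starting from its source. By the last remark, the frame does not change across any edge of the route. So every move carried out with target $z$ belongs to $\Pi(\omega_z)$. Also, every move of $\Pi(\omega_z)$ with source $z$ is carried out. By (a) and \eqref{eq:degree}, $z$ has degree at most 4 in $T'$.

\emph{Connectivity.} By (b) and induction on our order, the two endpoints of every edge of $T$ are connected in $T'$. As $T'$ has $n-1$ edges, it is a spanning tree.

\emph{Weight.} No edge is moved at both ends, so $|T'|-|T|$ is the sum of the costs of the moves carried out. Since each $\omega_v$ is uniform, linearity of expectation and (e) give
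\[
\mathbb E\,|T'|\le(1+\eps)|T| .
\]
Some choice of the root's frame therefore gives $|T'|\le(1+\eps)|T|$. Thus $\tau_4^2\le1+\eps$.

\section{Algorithm}\label{sec:alg}

We count arithmetic and trigonometric operations on real numbers as single steps, and assume that $T$ is given. Membership in $D_f$ depends on a bounded number of edges near $f$, so all frames $\omega_v$ can be found in linear time. Each move is found by following its spiral. All moves carried out whose routes contain a given edge use the same frame, and at most one of them runs along each side of the edge in each direction. So the routes have $O(n)$ edges in total, and the randomized algorithm takes linear time.

To remove the randomness, note that every decision made at a vertex $v$ compares $\omega_v$ with one of a bounded number of critical values. Each $\omega_v$ is the image of the root's frame under a bijection that is piecewise a translation. Pulling all critical values back to the root takes $O(n^2)$ time and gives $O(n)$ intervals, on each of which the output is constant. We try one frame in each interval and keep the lightest tree, in $O(n^2)$ time overall.

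By \eqref{eq:chan}, every acute corner has $t\le(\sqrt2-1)\ell$. So each edge of $T'$ is at most $\sqrt2$ times as long as the edge it replaces, and the same tree also meets Biniaz's bound \cite{Biniaz} on the longest edge of a degree-4 tree.

\section{Lower bound on degree-4 tree ratios}\label{sec:lower}

We recall the example from \cite{KRY}. Take the center and the vertices of a regular pentagon of radius 1. The five spokes form an MST of weight 5, and every other distance is at least $2\sin36\dg>1$. A spanning tree of maximum degree at most 4 has five edges, of which at most four are spokes. Its weight is therefore at least $4+2\sin36\dg$. So $\tau_4^2\ge1+\eps$, and the theorem is proved.

\appendix

\section{Values of $g$}\label{app:g}

On $[60\dg,90\dg]$, $g$ is the product of a nonnegative decreasing linear function and an increasing concave function, so it is concave. The table gives values to six decimal places, with derivatives taken per degree.
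\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$g(68\dg)$ & $g(72\dg)$ & $g(75\dg)$ & $g(81\dg)$ & $g'(74\dg)$ & $g'(75\dg)$\\ \hline
0.028939 & 0.035114 & 0.036254 & 0.029890 & 0.000215 & $-0.000109$\\ \hline
\end{tabular}
\end{center}
The maximum of $g$ is thus attained between $74\dg$ and $75\dg$. The tangent at $75\dg$ shows that it is less than $0.03637<\eps+s/2$. Also $0.015+s=0.01752<\eps/2$. This proves \eqref{eq:g}.

\section{Proof of Claim \ref{cl:est}}\label{app:est}

\subsection{Part (i)}

Let $\rho=\ell/L$. Every acute corner has $|ab|\ge L$, so
\begin{equation}\label{eq:t}
0\le t=\frac{\ell^2-2L\ell\cos\theta}{|ab|+L}\le\ell\Bigl(\frac\rho2-\cos\theta\Bigr).
\end{equation}
By concavity of the cosine, $1-\theta/90\dg\le\frac23\cos\theta$ on $[60\dg,90\dg]$. Hence
\[
h\le\frac23\,\ell\cos\theta\Bigl(\frac\rho2-\cos\theta\Bigr)\le\frac{\ell\rho^2}{24}.
\]
A tight corner therefore has $\rho^3>0.36(1+\rho)$, which forces $\rho>7/8$. By \eqref{eq:chan} it also has $g(\theta)>0.03$, so $68\dg<\theta<81\dg$ by Appendix \ref{app:g}. Finally,
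\[
t>\frac{90}{22}\cdot0.015\cdot\frac{15}8\,L>0.115L .
\]

\subsection{Part (ii)}

Take $v=(0,0)$ and $u=(1,0)$, with $a$ and $c$ in the upper half-plane. Let $m=|va|$ and $\ell=|uc|$, so $\ell\le m$. Write the angle at $u$ as $\pi/2-\phi$ in radians, so that $0<\phi\le\pi/6$ and $c=(1-\ell\sin\phi,\ \ell\cos\phi)$. By (M1) and acuteness,
\[
0<a_x\le\tfrac12\le c_x<1,\qquad |ac|\ge N:=\max(1,m).
\]
If $a_y\le c_y$, then $c_y-a_y\le m-a_y\le a_x$, which gives $|ac|\le c_x<1$. So $a_y>c_y$. The point $(0,N)$ is then at least as far from $c$ as $a$ is, and hence at distance at least $N$ from $c$. This says that
\begin{equation}\label{eq:side}
1+\ell^2\ge2\ell\sin\phi+2N\ell\cos\phi .
\end{equation}

Suppose $\ell\ge1$. As $\ell\sin\phi\le1/2$, we have $2\ell^2(1-\cos\phi)\le2\ell^2\sin^2\phi\le\ell\sin\phi$. With $N\ge\ell$, \eqref{eq:side} then gives $1+\ell^2>2\ell^2$, a contradiction. So $\ell<1$.

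Using $N\ge1$ in \eqref{eq:side} and solving the quadratic gives $\ell\le\cos\phi+\sin\phi-\sqrt{\sin2\phi}$. By \eqref{eq:t},
\[
0\le\frac h\ell\le\frac\phi\pi\Bigl(\cos\phi-\sin\phi-\sqrt{\sin2\phi}\Bigr).
\]
Put $\xi=2\phi$. The bracket equals $\sqrt{1-\sin\xi}-\sqrt{\sin\xi}$, so $\xi\le\pi/6$. In this range,
\begin{align*}
\cos\phi-\sin\phi&\le1-\frac\xi2-\frac{\xi^2}8+\frac{\xi^3}{48}+\frac{\xi^4}{384}\le1-\frac\xi2-\frac{\xi^2}{10},\\
\sqrt{\sin\xi}&\ge\sqrt{\xi-\frac{\xi^3}6}\ge\sqrt\xi\Bigl(1-\frac{\xi^2}{10}\Bigr)\ge\sqrt\xi-\frac{\xi^2}{10}.
\end{align*}
The function $\xi(1-\xi/2-\sqrt\xi)$ has its maximum at $\xi=1/4$. Therefore
\[
\frac h\ell\le\frac\xi{2\pi}\Bigl(1-\frac\xi2-\sqrt\xi\Bigr)\le\frac3{64\pi}<0.015 .
\]

\subsection{Part (iii)}

Use the coordinates of $(a,v,b)$, scaled so that $|vb|=1$, and let $m=|va|$. By part (i) and $\gamma<4.5\dg$,
\[
m>\tfrac78,\qquad 68\dg<\alpha<85.5\dg,\qquad b_y<0.08,\qquad t>0.115 .
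\]
If $m\ge1$, we already know that the corner is steep. If $m<1$, then $M=1$, and \eqref{eq:steep} says that $a$ is at distance less than 1 from $b+(0,1)$. Since $\cos\alpha+1.08\sin\alpha>1.15$, the square of this distance is at most
\[
(1-a_x)^2+(1.08-a_y)^2<2.1664+m^2-2.3m<1 .
\]
So the corner is steep in this case too.

If $p_k=b$, the required inequality follows from $t>0.115$. Otherwise $p_k\in\bx(a,b)$ and $|ap_k|\ge M$. Put
\[
X=b_x-a_x,\qquad Z=\sqrt{M^2-X^2},\qquad Y=a_y-b_y-Z .
\]
The point $p_k$ is at least $Z$ lower than $a$. Hence $Y>0$ and
\begin{equation}\label{eq:up}
|vp_k|^2\le b_x^2+(b_y+Y)^2\le1+0.16Y+Y^2 .
\end{equation}

We have $X<1-\frac78\cos85.5\dg<0.932$, so $\sqrt{1-X^2}>0.36$. As $\sqrt{M^2-X^2}$ grows at least as fast as $M$, this gives $Z\ge0.36+(M-1)$. Also
\[
(M+t)^2=|ab|^2=M^2+2ZY+Y^2,
\]
and $Z\le M$ gives $t\le Y$. Therefore
\begin{equation}\label{eq:down}
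(1+t)^2=1+2ZY+Y^2-2t(M-1)\ge1+0.72Y+Y^2 .
\end{equation}

If $Y\le1/4$, then \eqref{eq:up} gives $|vp_k|\le1.05$, so $1+t-|vp_k|>0.065$. If $Y>1/4$, then \eqref{eq:up} and \eqref{eq:down} give
\[
1+t-|vp_k|=\frac{(1+t)^2-|vp_k|^2}{1+t+|vp_k|}\ge\frac{0.56Y}{2+2Y}>0.056 .
\]
In both cases $|vp_k|-1\le t-0.056$, as required.

\end{document}
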